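# A short proof of strict displacement convexity for spatially coupled codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Khatib, Macris and Urbanke showed that the potential of the spatially coupled regular LDPC ensemble on the erasure channel, at the MAP threshold, is displacement convex, and strictly so on pinned, strictly increasing profiles. We deduce this from the fact that $l$ events are no more likely to occur together than a selected one of them is. The resulting identity also shows that an increasing solution of density evolution is the only minimizer up to translation, even among non-monotone profiles. The proof needs no interaction kernel, Hessian or rearrangement inequality.

## 1. Statement and background

### Setting

Fix degrees $3\le l\le r$. Thus the design rate is nonnegative; the case $l=2$ is degenerate, as noted in [1]. For $t\in[0,1]$ put
$$
f(t)=\epsilon t^{l-1},\qquad g(t)=1-(1-t)^{1/(r-1)},\qquad F(t)=\int_0^t f,\qquad G(t)=\int_0^t g .
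$$
The single-system potential is $W=G-F$. As in [1], $\epsilon=\epsilon_{\rm MAP}$ is the value at which its two wells have equal height: $W$ vanishes at $0$ and at $m=p_{\rm MAP}$, and is positive elsewhere. Put $c=F(m)$.

Let $\mathcal S$ be the set of continuous $p:\mathbb R\to[0,1]$ such that $zp(z)\to0$ as $z\to-\infty$ and $z(p(z)-m)\to0$ as $z\to+\infty$. Let $\mathcal S'$ consist of its nondecreasing members and $\mathcal S''$ of its strictly increasing members. Let $\mathcal S''_0=\{p\in\mathcal S'':p(0)=m/2\}$. For every $p\in\mathcal S$ the function $W(p)$ is integrable. The Appendix checks these elementary properties of $W$.

Write
$$
Ap(z)=\int_0^1p(z+u)\,du,\qquad Bp(z)=\int_0^1 f\big(Ap(z-v)\big)\,dv .
$$
The potential functional is
$$
\mathcal W[p]=\int\big\{G(p(z))-F(Ap(z))\big\}\,dz ,
$$
where an integral without limits means $\lim_{M\to\infty}\int_{-M}^M$. The proofs below show that this limit exists in $(-\infty,\infty]$ on $\mathcal S$ and is finite on $\mathcal S'$. The density evolution (DE) equation is $g(p)=Bp$.

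The *inverse* of $p\in\mathcal S'$ is $q(t)=\inf\{z:p(z)>t\}$, for $0<t<m$. It is strictly increasing and right-continuous, and
$$
p(q(t))=t,\qquad\qquad t<p(z)\iff q(t)<z. \tag{1}
$$
If $p_0,p_1\in\mathcal S'$ have inverses $q_0,q_1$, their *displacement interpolant* [5] is the profile $p_\lambda$ with inverse $q_\lambda=(1-\lambda)q_0+\lambda q_1$. It is continuous because $q_\lambda$ is strictly increasing, and it lies between $\min(p_0,p_1)$ and $\max(p_0,p_1)$. Hence $p_\lambda\in\mathcal S'$. If $p_0,p_1\in\mathcal S''$, then $q_\lambda$ is a homeomorphism onto $\mathbb R$, so $p_\lambda\in\mathcal S''$.

### Results

The main theorem of [1], Theorem 2.2 there, is the following.

**Theorem 1.** *For $p_0,p_1\in\mathcal S'$ and $0<\lambda<1$,*
$$
\mathcal W[p_\lambda]\le(1-\lambda)\mathcal W[p_0]+\lambda\mathcal W[p_1].
$$
*The inequality is strict if $p_0,p_1$ are distinct members of $\mathcal S''_0$.*

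The next theorem contains the other two main results of [1], its Theorem 2.1 and Corollary 2.3. It also rules out non-monotone minimizers, which [1] left open.

**Theorem 2.** *There is $\phi\in\mathcal S''_0$ whose translates are exactly the minimizers of $\mathcal W$ on $\mathcal S$, and also exactly the solutions of DE in $\mathcal S'$.*

### Previous proofs

In [1], the interaction part of $\mathcal W$ is written as the integral of an $l$-variable kernel, which is convex on each ordered sector. Strictness comes from an explicit piecewise polynomial formula for this kernel and the spectrum of its Hessian. The results on minimizers also use the Brascamp–Lieb–Luttinger inequality, the direct method and first variations.

El-Khatib, Macris, Richardson and Urbanke [2] gave a simpler and more general treatment, using a functional of two profiles and a convex two-variable kernel. Their strictness argument is made at fixed points. It uses a spatial integration identity of Kudekar, Richardson and Urbanke [4] and a case analysis of the supports of two measures. They use Riesz's rearrangement inequality and take existence from [4]. The journal version [3] removes the tail assumptions of [2] by approximation, and develops its own rearrangement, existence and uniqueness theory. For quadratic interactions, convexity in the inverse function is due to Alberti and Bellettini [6], and strict convexity to Carlen et al. [7].

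### What is new

Our contribution is the proof. For each nondecreasing profile $\phi$ we obtain an exact identity
$$
\mathcal W[p]=\text{local functional of }p\;+\;\text{constant}\;+\;D[p],
$$
where $D[p]$ is the integral of a probability and $D[\phi]=0$. The profile $p$ need not be monotone. This one identity replaces the separate arguments listed above:

- Local functionals are displacement affine, so $D\ge0$ gives convexity.
- For strictly increasing $\phi$, $D$ vanishes only on translates of $\phi$. This gives strictness and uniqueness.
- If $\phi$ solves DE, the local functional is zero. This gives minimality among all profiles, with no rearrangement or first variation.

Section 2 is the whole proof of Theorem 1. We use no result of [1]–[4]. We treat the model of [1], not the wider class of recursions in [2, 3].

Several ideas are borrowed. The maximum used to select an index below also underlies the kernel of [1]. That local functionals are displacement affine is standard [1, 7]. Touching a functional from below by a simpler one is the method of calibrations; see [8] for nonlocal versions. Constructing a front by a dissipative dynamics is also an old idea [9], and the fact that DE steps lower the potential appears, for the uncoupled system, in [4].

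## 2. Proof of Theorem 1

If $b$ is bounded and measurable, has limits at $\pm\infty$, and $0\le u\le1$, then
$$
\int_{-M}^M\big(b(z+u)-b(z)\big)dz=\int_M^{M+u}b-\int_{-M}^{-M+u}b\;\longrightarrow\;u\,\big(b(+\infty)-b(-\infty)\big). \tag{2}
$$
These integrals are bounded by $2\sup|b|$, so (2) can be averaged by bounded convergence.

Let $T_1,\dots,T_l$ be uniform on $(0,m)$ and $U_1,\dots,U_l$ uniform on $(0,1)$, all independent. For $p\in\mathcal S$ with $p\le m$, consider the events
$$
E_i(z)=\{T_i<p(z+U_i)\},\qquad E(z)=E_1(z)\cap\dots\cap E_l(z).
$$
The $E_i(z)$ are independent, each with probability $Ap(z)/m$. Since $F(t)=c\,(t/m)^l$,
$$
F(Ap(z))=c\,\mathbb P(E(z)).
$$

Fix a reference profile $\phi\in\mathcal S'$ with inverse $q$. **Let $I$ be the index $i$ that maximizes $q(T_i)-U_i$.** Ties have probability zero. Define
$$
D[p]=c\int\mathbb P\big(E_I(z)\setminus E(z)\big)\,dz\;\ge\;0
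$$
and, for $0\le t\le m$,
$$
K(t)=c\,\mathbb P\big(T_I<t\le\max_iT_i\big)=c\,\mathbb P(T_I<t)-F(t).
$$
Like $W$, the function $K$ is nonnegative and vanishes at $0$ and $m$.

**Lemma 1.** *We have $D[\phi]=0$ and $\int K(\phi)\le c$. If $p\in\mathcal S$, $p\le m$ and $\int K(p)<\infty$, then*
$$
\mathcal W[p]=\int (W-K)(p(z))\,dz\;-\;c\,\mathbb E U_I\;+\;D[p]. \tag{3}
$$

*Proof.* For $p=\phi$, (1) gives $E_i(z)=\{q(T_i)-U_i<z\}$. So $E_I(z)=E(z)$, and $D[\phi]=0$.

Also by (1), $K(\phi(z))/c$ is the probability that $z$ lies in the interval $(q(T_I),\max_iq(T_i)]$. This interval has length at most $1$, because $q(T_i)-q(T_I)\le U_i-U_I$. Hence $\int K(\phi)\le c$.

For general $p$, the definitions give
$$
\begin{aligned}
G(p(z))-F(Ap(z))={}&(W-K)(p(z))\\
&-c\,\big[\mathbb P(T_I<p(z+U_I))-\mathbb P(T_I<p(z))\big]\\
&+c\,\mathbb P\big(E_I(z)\setminus E(z)\big).
\end{aligned}
$$
The square bracket integrates to $\mathbb EU_I$, by (2) with $b(z)=\mathbf 1\{T_I<p(z)\}$ and $u=U_I$. ∎

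**Lemma 2.** *Let $\phi\in\mathcal S''$, $p\in\mathcal S$ and $p\le m$. If $D[p]=0$, then $p$ is a translate of $\phi$.*

*Proof.* We claim that for all $x,y\in\mathbb R$ and $|s|<1$,
$$
\phi(x)\le p(y)\;\Longrightarrow\;\phi(x+s)\le p(y+s). \tag{4}
$$
Suppose this fails. Choose $\eta>0$ with $\phi(x+s-2\eta)>p(y+s)$, and choose $u$ with $u,u+s\in(0,1)$. At the point
$$
z=y-u,\qquad (T_1,U_1)=(\phi(x-\eta),\,u),\qquad (T_i,U_i)=(\phi(x+s-2\eta),\,u+s)\quad(i\ge2)
$$
we have, for $i\ge2$,
$$
q(T_1)-U_1>q(T_i)-U_i,\qquad T_1<p(z+U_1),\qquad T_i>p(z+U_i).
$$
Since $p$ and $q$ are continuous, these strict inequalities hold on an open set of values of $(z,T,U)$. On that set $I=1$, $E_1(z)$ occurs and $E_2(z)$ does not. Thus $D[p]>0$, a contradiction.

By iteration, (4) holds for every real $s$. Applying it with $-s$ shows that it is an equivalence. Choose $y$ with $p(y)=\phi(0)$. Then $\phi(x+s)\le p(y+s)$ holds exactly when $x\le0$. By continuity of $\phi$, we get $p(y+s)=\phi(s)$ for every $s$. ∎

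**Proof of Theorem 1.** By (1), $\{z:s<p_\lambda(z)\le t\}=(q_\lambda(s),q_\lambda(t)]$ for $0<s<t<m$, and likewise for $p_0$ and $p_1$. So every continuous $V\ge0$ with $V(0)=V(m)=0$ satisfies
$$
\int V(p_\lambda)=\int_{(0,m)}V\,dq_\lambda=(1-\lambda)\int V(p_0)+\lambda\int V(p_1). \tag{5}
$$
Take $\phi=p_\lambda$ as the reference profile. Lemma 1 and (5) show that $\int K(p_0)$ and $\int K(p_1)$ are finite, so (3) applies to $p_0$, $p_1$ and $p_\lambda$. Using (5) for $V=W$ and $V=K$, and $D[p_\lambda]=0$, we obtain
$$
(1-\lambda)\mathcal W[p_0]+\lambda\mathcal W[p_1]-\mathcal W[p_\lambda]=(1-\lambda)D[p_0]+\lambda D[p_1]\;\ge\;0 .
$$
Suppose that equality holds and $p_0,p_1\in\mathcal S''_0$. By Lemma 2 both are translates of $p_\lambda$, hence of each other. Both take the value $m/2$ at $0$ and nowhere else, so $p_0=p_1$. ∎

## 3. Proof of Theorem 2

**Proposition 3.** *If $\phi\in\mathcal S'$ solves DE, then $\phi\in\mathcal S''$, and the minimizers of $\mathcal W$ on $\mathcal S$ are exactly the translates of $\phi$.*

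*Proof.* **Strict increase.** Suppose $\phi(a+s)=\phi(a)$ with $s>0$. Then $B\phi(a+s)=B\phi(a)$. Since $\phi(\cdot+s)\ge\phi$ and $f$ is strictly increasing, this forces $\phi(\cdot+s)=\phi$ on $[a-1,a+1]$. Repeating the argument makes $\phi$ periodic, which is impossible.

**Competitors with $p\le m$.** Take $\phi$ as the reference profile. Given $(T_1,U_1)=(s,v)$, we have $I=1$ when $q(T_i)-U_i<q(s)-v$ for all $i\ge2$. By (1) this has probability $\big(A\phi(q(s)-v)/m\big)^{l-1}$. Symmetry in the indices, the relation $cl/m^l=\epsilon$, and DE give
$$
c\,\mathbb P(T_I<t)=cl\,\mathbb P(T_1<t,\ I=1)=\int_0^tB\phi(q(s))\,ds=\int_0^tg(s)\,ds=G(t).
$$
In other words, $K=W$. So (3) applies to every $p\in\mathcal S$ with $p\le m$, and reads
$$
\mathcal W[p]=\mathcal W[\phi]+D[p].
$$
Thus $\mathcal W[p]\ge\mathcal W[\phi]$. By Lemma 2 and translation invariance, equality holds exactly for the translates of $\phi$.

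**Other competitors.** Suppose $p\in\mathcal S$ exceeds $m$ somewhere. Put $\bar p=\min(p,m)$ and $e=p-\bar p$, and let
$$
b=F(p)-F(\bar p)=F(m+e)-F(m).
$$
Convexity of $F$ with $A\bar p\le m$, followed by Jensen's inequality, gives
$$
F(Ap)-F(A\bar p)\le F(m+Ae)-F(m)\le Ab .
$$
So the integrand of $\mathcal W[p]$ is that of $\mathcal W[\bar p]$, plus $W(p)-W(\bar p)$, plus $b-Ab$, plus a nonnegative term. By (2), $\int(b-Ab)=0$. Therefore
$$
\mathcal W[p]\ge\mathcal W[\bar p]+\int_{\{p>m\}}W(p)>\mathcal W[\phi].\qquad∎
$$

It remains to find one solution, which we do by running density evolution. The uncoupled update is
$$
h(t)=g^{-1}(f(t))=1-(1-\epsilon t^{l-1})^{r-1}.
$$
It fixes $0$ and $m$, and $h'<1$ at both points (see the Appendix).

**Proposition 4.** *DE has a solution $\phi\in\mathcal S'$ with $\phi(0)=m/2$.*

*Proof.* Let $\Phi p=g^{-1}(Bp)$, and define $\psi_0=m\mathbf 1_{(0,\infty)}$ and $\psi_{n+1}=\Phi\psi_n$. For $n\ge1$, the function $\psi_n$ is continuous and nondecreasing. It equals $0$ for $z<-n$ and $m$ for $z>n$.

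Put $\delta_n=\psi_{n+1}-\psi_n$. Since $g'\ge1/r$ and $F$ is convex,
$$
G(\psi_{n+1})-G(\psi_n)\le g(\psi_{n+1})\,\delta_n-\frac{\delta_n^2}{2r},\qquad
F(A\psi_{n+1})-F(A\psi_n)\ge f(A\psi_n)\,A\delta_n .
$$
By Fubini, $\int f(A\psi_n)A\delta_n=\int(B\psi_n)\delta_n=\int g(\psi_{n+1})\delta_n$. Hence
$$
\mathcal W[\psi_{n+1}]\le\mathcal W[\psi_n]-\frac1{2r}\int\delta_n^2 .
$$
On the other hand, $A\psi_n(z)\le\psi_n(z+1)$ and (2) give
$$
\mathcal W[\psi_n]\ge\int W(\psi_n)-c\ge-c.
$$
It follows that $\int\delta_n^2\to0$ and that $\int W(\psi_n)$ is bounded.

Let $\tilde\psi_n$ be a translate of $\psi_n$ with $\tilde\psi_n(0)=m/2$. By Helly's selection theorem, a subsequence converges pointwise to a nondecreasing $\phi$ with $\phi(0)=m/2$. Along it, $\Phi\tilde\psi_n\to\Phi\phi$ by bounded convergence. Fatou's lemma gives
$$
\int(\Phi\phi-\phi)^2=0,\qquad\int W(\phi)<\infty .
$$
The monotone function $\phi$ agrees almost everywhere with the continuous function $\Phi\phi$, and therefore everywhere. So $\phi$ is continuous and solves DE. Its limits at $-\infty$ and $+\infty$ are zeros of $W$ on either side of $m/2$, so they are $0$ and $m$.

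Finally, monotonicity and DE give $h(\phi(z-1))\le\phi(z)\le h(\phi(z+1))$. So for some $\theta<1$,
$$
\phi(z)\le\theta\,\phi(z+1)\ \text{ near }-\infty,\qquad m-\phi(z)\le\theta\,\big(m-\phi(z-1)\big)\ \text{ near }+\infty .
$$
Both tails decay at least exponentially, so $\phi\in\mathcal S'$. ∎

**Proof of Theorem 2.** Take $\phi$ from Proposition 4. By Proposition 3 it lies in $\mathcal S''_0$, and its translates are exactly the minimizers. They all solve DE. Any solution of DE in $\mathcal S'$ is a minimizer, again by Proposition 3, and so is a translate of $\phi$. ∎

## Appendix: the uncoupled potential

The shape of $W$ is taken as known in [1]. We verify what we used.

The threshold is the largest $\epsilon$ for which $W\ge0$, namely $\epsilon=\min_{0<t\le1}lG(t)/t^l$. This ratio tends to infinity as $t\to0$, because $l\ge3$. So the minimum is attained, and $0<\epsilon\le lG(1)=l/r\le1$.

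Let $m$ be the least positive zero of $W$. Then $W'(m)=0$. This is clear if $m<1$, and if $m=1$ it follows from $0\ge W'(1)=1-\epsilon\ge0$.

The zeros of $W'=g-f$ are the fixed points of $h$. They include $0$, $m$ and, by Rolle's theorem, a point in between. By Rolle's theorem again, $h'=1$ at two points $t_1<t_2$ of $(0,m)$. The function
$$
h'(t)=\epsilon(l-1)(r-1)\,t^{l-2}(1-\epsilon t^{l-1})^{r-2}
$$
vanishes at $0$ and is strictly log-concave on $(0,1)$. It therefore decreases strictly after $t_2$, so $h'<1$ on $[m,1]$. For $t>m$ this gives $h(t)<t$, that is, $W'(t)>0$. Thus $0$ and $m$ are the only zeros of $W$.

Lastly, $W'$ vanishes at $0$ and $m$ and is Hölder continuous with exponent $1/(r-1)$. Hence for $p\in\mathcal S$ we have $W(p(z))=O(|z|^{-r/(r-1)})$ as $|z|\to\infty$, so $W(p)$ is integrable.

## References

1. R. El-Khatib, N. Macris, R. Urbanke, *Displacement convexity – a useful framework for the study of spatially coupled codes*, IEEE Information Theory Workshop, 2013; arXiv:1304.6026.
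2. R. El-Khatib, N. Macris, T. Richardson, R. Urbanke, *Analysis of coupled scalar systems by displacement convexity*, IEEE ISIT, 2014; arXiv:1701.03767.
3. R. El-Khatib, N. Macris, T. Richardson, R. Urbanke, *Displacement convexity in spatially coupled scalar recursions*, IEEE Trans. Inform. Theory 65 (2019), 604–621; arXiv:1701.04651.
4. S. Kudekar, T. Richardson, R. Urbanke, *Wave-like solutions of general one-dimensional spatially coupled systems*, arXiv:1208.5273.
5. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.
6. G. Alberti, G. Bellettini, *A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem*, Math. Ann. 310 (1998), 527–560.
7. E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz, R. Marra, *Displacement convexity and minimal fronts at phase boundaries*, arXiv:0706.0133.
8. X. Cabré, I. U. Erneta, J.-C. Felipe-Navarro, *Null-Lagrangians and calibrations for general nonlocal functionals and an application to the viscosity theory*, arXiv:2312.11636.
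9. A. De Masi, E. Orlandi, E. Presutti, L. Triolo, *Uniqueness and global stability of the instanton in nonlocal evolution equations*, Rend. Mat. Appl. 14 (1994), 693–723.
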